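\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Connectivity for $K_4$-Linked Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ is {\em $H$-linked} if every placement of the vertices of $H$ at distinct vertices of $G$ extends to a subdivision of $H$ in $G$. Write $f(H)$ for the least connectivity that forces this property. It is known that $f(H)=7$ when $H$ is the four-vertex path, the four-cycle or the kite, the last case being a theorem of Stephens and Ye. We prove that every 7-connected graph is $K_4$-linked. This contains all three earlier upper bounds, gives $f(K_4^-)=f(K_4)=7$, and completes the determination of $f(H)$ for connected graphs $H$ on four vertices.
\end{abstract}

\section{Introduction}
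We consider finite graphs without loops or parallel edges. A graph is {\em $k$-linked} if any $k$ disjoint pairs of its vertices can be joined by $k$ disjoint paths, one for each pair. Jung \cite{Jun} proved that 6-connected graphs are 2-linked. Bollob\'as and Thomason \cite{BT} showed that connectivity linear in $k$ makes a graph $k$-linked, and Thomas and Wollan \cite{TW} showed that $10k$ is enough.

More generally, fix a graph $H$. A graph $G$ is {\em $H$-linked} if, whenever $\varphi:V(H)\to V(G)$ is injective, $G$ has a subdivision of $H$ in which each $v\in V(H)$ is represented by $\varphi(v)$. Denote by $f(H)$ the least $k$ for which all $k$-connected graphs are $H$-linked. For connected $H$ with at least one edge, the theorem of Thomas and Wollan gives $f(H)\le 10|E(H)|$.

There are six connected graphs on four vertices: the star $K_{1,3}$, the path $P_4$, the cycle $C_4$, the {\em kite} (a triangle with a pendant edge), the graph $K_4^-$ with five edges, and $K_4$. Menger's Theorem gives $f(K_{1,3})=3$. Ellingham, Plummer and G. Yu \cite{EPY} proved $f(P_4)=7$; in particular, they constructed 6-connected graphs that are not $P_4$-linked. McCarty, Wang and X. Yu \cite{MWY} proved $f(C_4)=7$. For the kite, Liu, Rolek and G. Yu \cite{LRY} obtained the upper bound 8, and Stephens and Ye then found the exact value.

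\begin{thm}[Stephens and Ye, \cite{SY}]\label{thm:kite}
If $H$ is the kite, then $f(H)=7$.
\end{thm}

For the two remaining graphs, we know of no earlier upper bounds better than the general ones, $f(K_4^-)\le 50$ and $f(K_4)\le 60$. More is known if the host graph is restricted or the conclusion is weakened. The 4-connected planar triangulations are $K_4^-$-linked \cite{EPY}. Hayashi and Kawarabayashi \cite{HK} and Hayashi, Kawarabayashi and Yoo \cite{HKY} studied $K_4^-$-subdivisions on four given vertices when the two vertices of degree three are not prescribed. Rooted $K_4$-minors are characterized in \cite{RST,FW}.

We show that the connectivity needed for the kite already forces all six edges of $K_4$.

\begin{thm}\label{thm:main}
Every 7-connected graph is $K_4$-linked.
\end{thm}

By the examples in \cite{EPY}, the number 7 is best possible, and we obtain the following.

\begin{cor}
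If $H$ is a connected graph on four vertices other than $K_{1,3}$, then $f(H)=7$. In particular, $f(K_4^-)=f(K_4)=7$.
\end{cor}

The proof does not use the theorems for $P_4$, $C_4$ or the kite, but it borrows ideas from their proofs. From \cite{MWY,LRY} comes the plan of joining pairs of prescribed vertices by two paths, applying the two paths theorem, and finishing with Euler's formula. The use of fat triangles comes from \cite{LRY}, and the use of Perfect's theorem from \cite{SY}. We add two steps. A matroid exchange produces a doubled cycle through all four prescribed vertices. A chain of 3-cuts along each side of that cycle then bounds the number of edges leaving the side.

\section{Proof of Theorem~\ref{thm:main}}
We begin with notation and three known theorems. For a path $P$, let $P^\circ$ be the set of its internal vertices. A nonempty vertex set $K$ is {\em connected} if it induces a connected subgraph, and $N(K)$ is the set of vertices outside $K$ with a neighbor in $K$. For disjoint sets $A$ and $B$, an {\em $A$--$B$ path} has one end in each set and no internal vertex in $A\cup B$.

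The first theorem is the augmenting form of Menger's Theorem; see \cite{Per,GPYZ}.

\begin{thm}\label{thm:PT}
Let $A$ and $B$ be disjoint vertex sets in a graph with $k$ disjoint $A$--$B$ paths. For every family $\mathcal P$ of at most $k$ disjoint $A$--$B$ paths, there are $k$ disjoint $A$--$B$ paths whose ends include all ends of the paths in $\mathcal P$.
\end{thm}

Given disjoint vertex sets $A,B,C$, a {\em packing} is a family of disjoint paths, each joining two different sets among $A,B,C$ and having no internal vertex in $A\cup B\cup C$. Its {\em end set} is the set of all ends of its paths. The second theorem describes the Mader matroid.

\begin{thm}[see Schrijver, {\cite[Chapter 73]{Sch}}]\label{thm:matroid}
The subsets of end sets of packings are the independent sets of a matroid on $A\cup B\cup C$.
\end{thm}

The third is a special case of the two paths theorem.

\begin{thm}[Seymour, \cite{Sey}; Thomassen, \cite{Tho}]\label{thm:2paths}
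Let $r_1,r_2,r_3,r_4$ be distinct vertices of a graph $G$, and suppose that $|N(K)|\ge 4$ for every connected set $K$ containing none of them. If $G$ has no two disjoint paths joining $r_1$ to $r_3$ and $r_2$ to $r_4$, then $G$ is planar.
\end{thm}

We often replace a vertex by one or more pairwise nonadjacent {\em copies}, each with the neighborhood of the original vertex. This preserves $k$-connectivity. Our first lemma is a version of the fat-triangle theorem of \cite{LRY} in which two corners are sets and the old ends are retained.

\begin{lem}\label{lem:augment}
Let $G$ be $k$-connected, let $A$ and $C$ be disjoint sets of at least $k$ vertices each, and let $b\notin A\cup C$ be a vertex. Let $\mathcal P$ be a family of paths, disjoint except at $b$, each joining two of the sets $A,\{b\},C$ and having no internal vertex in their union. Suppose that $|\mathcal P|<k$ and that some path of $\mathcal P$ ends at $b$. Then there is a family of the same kind whose ends include those of $\mathcal P$, with the same number of paths from $b$ to $A$, the same number from $b$ to $C$, and one or two more from $A$ to $C$.
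\end{lem}

\begin{proof}
Replace $b$ by a set $B$ of copies, one for each path ending at $b$. Then $\mathcal P$ becomes a packing with end set $I\supseteq B$. In any packing, the numbers of ends in $A$, $B$ and $C$ determine the number of paths between each two of these sets. So it suffices to find a packing whose end set consists of $I$, $j$ new vertices of $A$ and $j$ new vertices of $C$, for some $j\in\{1,2\}$. Suppose there is none.

Let $\mathcal Q$ consist of the paths of $\mathcal P$ between $B$ and $C$, and put $T=B\cup C\cup V(\mathcal Q)$. Let $T_0$ be the set of ends of $\mathcal P\setminus\mathcal Q$ in $T$. By Theorem~\ref{thm:PT}, there are $k$ disjoint $A$--$T$ paths whose ends include $T_0$. They have $k-|T_0|>|\mathcal Q|$ ends in $T\setminus T_0$, each lying in $C\setminus I$ or on a path of $\mathcal Q$. Among these ends we can therefore choose a set $T_1$ consisting either of one vertex of $C\setminus I$, or of two vertices on the same path $Q\in\mathcal Q$.

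Delete $T\setminus(T_0\cup T_1)$ and apply Theorem~\ref{thm:PT} to $\mathcal P\setminus\mathcal Q$ again. We get disjoint $A$--$T$ paths whose ends in $T$ form $T_0\cup T_1$ and whose ends in $A$ include $I\cap A$. If $|T_1|=1$, adding $\mathcal Q$ gives the required packing with $j=1$. So $|T_1|=2$. Continue the two paths ending in $T_1$ along $Q$ to its two ends, and add $\mathcal Q\setminus\{Q\}$. This is a packing with end set $I\cup\{\alpha,\alpha'\}$ for distinct $\alpha,\alpha'\in A\setminus I$. By symmetry, some packing has end set $I\cup\{\gamma,\gamma'\}$ for distinct $\gamma,\gamma'\in C\setminus I$.

Now delete all vertices of $A\cup C$ outside $I'=I\cup\{\alpha,\alpha',\gamma,\gamma'\}$, and consider the matroid on $I'$ given by Theorem~\ref{thm:matroid}. Both $I\cup\{\alpha\}$ and $I\cup\{\gamma,\gamma'\}$ are independent, so we may assume that $I\cup\{\alpha,\gamma\}$ is independent. End sets have even size. Hence $I\cup\{\alpha,\gamma\}$ or $I'$ is an end set, a contradiction.
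\end{proof}

For the rest of the paper, suppose that $G$ is a counterexample to Theorem~\ref{thm:main}. Thus $G$ is 7-connected and has four vertices, the {\em roots}, for which there is no {\em rooted $K_4$}, that is, no $K_4$-subdivision having the roots as its branch vertices.

A {\em path system} is a family of paths between distinct roots whose interiors are pairwise disjoint and contain no root. In path systems and in the fans below, a path consisting of a single edge between two roots may be listed more than once.

Let $x$ be a root and let $T\subseteq V(G)\setminus\{x\}$ contain the other roots. Give each root in $T$ a positive integer capacity, equal to 1 unless stated otherwise, and give every other vertex of $T$ capacity 1. A {\em $k$-fan} from $x$ to $T$ is a family of $k$ $\{x\}$--$T$ paths with disjoint interiors, such that the number ending at each vertex of $T$ is at most its capacity. Replacing the roots by copies and applying Theorem~\ref{thm:PT} gives the following.
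\begin{itemize}
\item[(F)] If $k\le 7$ and the total capacity is at least $k$, then any fan with at most $k$ paths can be replaced by a $k$-fan with at least as many paths ending at each vertex of $T$.
\end{itemize}

\noindent{\bf Definition.} A {\em frame} consists of an ordering $r_1,r_2,r_3,r_4$ of the roots, with indices modulo 4, and a path system made up of two $(r_i,r_{i+1})$-paths for each $i$, called the {\em rails of side $i$}, such that:

(1) if $r_ir_{i+1}\in E(G)$, then both rails of side $i$ are this edge;

(2) some connected set disjoint from all the rails contains a neighbor of every root.

\noindent Any set as in (2) is a {\em hub}. We write $S_i$ for the union of the interiors of the rails of side $i$, and call side $i$ {\em long} if $S_i\neq\emptyset$, or equivalently if $r_ir_{i+1}\notin E(G)$.

\begin{lem}\label{lem:frame}
The graph $G$ has a frame.
\end{lem}

\begin{proof}
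Say that a path system has {\em type $(z,w)$} if, for some ordering $a,b,c,d$ of the roots, it consists of two $(a,b)$-paths, two $(b,c)$-paths, $z$ $(c,d)$-paths, $w$ $(d,a)$-paths and one $(a,c)$-path $R$. Interchanging $a$ and $c$ turns type $(z,w)$ into type $(w,z)$.

\medskip
\noindent{\bf Claim 1.} {\sl There is a path system of type $(1,1)$.}
\medskip

\noindent{\em Proof of Claim 1.} Name the roots $a,b,c,d$. In the 6-connected graph $G-d$, Menger's Theorem, applied with two copies of each of $a$ and $c$, gives a path system with two $(a,b)$-paths and two $(b,c)$-paths. Now take six copies of each of $a$ and $c$, and apply Lemma~\ref{lem:augment} once or twice with $k=6$. We obtain a path system with two paths between each two of $a,b,c$.

Let $T$ be its vertex set, and take a $\min\{7,|T|\}$-fan from $d$ to $T$. Two of its ends lie on the same one of the six paths, say on an $(a,c)$-path. Continue the two corresponding fan paths along that path to $a$ and to $c$. With the other five paths, they form a system of type $(1,1)$.

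\medskip
\noindent{\bf Claim 2.} {\sl Let $z\in\{1,2\}$. If there is a path system of type $(z,1)$, then there is one of type $(z,2)$.}
\medskip

\noindent{\em Proof of Claim 2.} Let $T$ be the vertex set of the five paths not ending at $d$, and give $a,b,c$ the capacities $1,7,z$. By (F), there is a 7-fan from $d$ to $T$ with one path to $a$, $z$ paths to $c$ and at least four other paths. If one of the others ended outside $R^\circ$, we could continue it to $b$ along an $(a,b)$-path or a $(b,c)$-path and obtain a rooted $K_4$. So the fan has ends $u_1,u_2,u_3,u_4\in R^\circ$, in this order from $a$.

Continue the path ending at $u_1$ along $R$ to $a$, and the path ending at $u_2$ along $R$ to $c$. We now have a path system with two $(a,b)$-paths, two $(b,c)$-paths, two $(d,a)$-paths and $z+1$ $(c,d)$-paths. Let $Z$ be the union of the interiors of these $(c,d)$-paths. Then $u_2,u_3,u_4\in Z$.

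Replace $a$ by a set $A$ of seven copies, and each of $c,d$ by two copies. Let $C$ consist of $Z$ and the copies of $c$ and $d$, so that $|C|\ge 7$. Apply Lemma~\ref{lem:augment} with $k=7$ to the six paths other than the $(c,d)$-paths. In $G$, this gives two $(a,b)$-paths, two paths from $b$ to $Z\cup\{c,d\}$, and three or four paths from $a$ to $Z\cup\{c,d\}$. Their interiors are disjoint and avoid $Z$ and the roots. Exactly two of the paths end at $c$, exactly two end at $d$, and one or two end at distinct vertices of $Z$. Let $t,t'$ be the ends of the two paths from $b$ to $Z\cup\{c,d\}$.

If $t=t'=c$, then two of the paths from $a$ end at $d$, and another ends in $Z$. Continue the latter to $c$ along the $(c,d)$-path that it meets. Since $z$ $(c,d)$-paths remain, we have a system of type $(z,2)$. The case $t=t'=d$ is the same with $c$ and $d$ interchanged. We show that every other case gives a rooted $K_4$.

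Suppose that $t\ne t'$ and at least one of them is a root. Using at most one $(c,d)$-path, we can continue the two paths from $b$ to $c$ and $d$. There are also paths from $a$ to each of $b,c,d$, and an unused $(c,d)$-path. These form a rooted $K_4$.

Finally, suppose that $t,t'\in Z$. Then we have two $(a,c)$-paths and two $(a,d)$-paths. Choose two of the $(c,d)$-paths, $Z_1$ and $Z_2$, whose union contains $t$ and $t'$. By (F), there is a 4-fan from $b$ to the vertex set of these six paths, with distinct ends $a,t,t',t''$. If two of the ends lie on the same $Z_i$, continue their paths along $Z_i$ to $c$ and $d$. Otherwise, by the symmetry between $c$ and $d$, we may assume that $t''$ is internal to an $(a,c)$-path. In that case continue from $t''$ to $c$ and from $t$ to $d$. Either way, $b$ is joined to $a,c,d$, and an unused path remains between each two of $a,c,d$. This is a rooted $K_4$, and Claim 2 follows.
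\medskip

By the two claims, there are systems of types $(1,1)$ and $(1,2)$, hence of type $(2,1)$, and hence of type $(2,2)$. Take one of type $(2,2)$, and give $a$ and $c$ capacity 2. Apply (F) to $b$ and the vertex set of the five paths not ending at $b$. We obtain two new $(a,b)$-paths, two new $(b,c)$-paths and a fifth path $P_b$. This path ends in $R^\circ$, since otherwise it could be continued to $d$ to give a rooted $K_4$.

Next apply (F) to $d$ and the union of $R$, $P_b$ and the four new paths. We obtain two $(c,d)$-paths, two $(d,a)$-paths and a fifth path $P_d$, which for the same reason ends in $R^\circ\cup P_b^\circ$. Whenever consecutive roots are adjacent, replace both paths between them by the edge. The result is a frame with hub $R^\circ\cup P_b^\circ\cup P_d^\circ$.
\end{proof}

Given a frame, let $G^*$ be the simple graph obtained from $G$ by identifying $S_i$ to a single vertex $s_i$, for every long side $i$. A {\em cross} is a pair of disjoint paths joining $r_1$ to $r_3$ and $r_2$ to $r_4$.

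\begin{lem}\label{lem:cross}
For every frame, $G^*$ has no cross.
\end{lem}

\begin{proof}
Suppose there is a cross, and choose both its paths to be induced. If one of them contains $s_i$, then one of its ends $r$ is an end of side $i$, and $s_i$ is next to $r$ on the path. The other edge of the path at $s_i$ comes from an edge of $G$ with an end $x\in S_i$. Replace $rs_i$ by the segment of a rail from $r$ to $x$. Doing this for each such $s_i$ gives a cross in $G$ that avoids the interior of at least one rail of every side. Hence $G$ has a rooted $K_4$, a contradiction.
\end{proof}

The next three lemmas concern one long side of a frame. We state them for side 1, and write $a,b,c,d$ for $r_1,r_2,r_3,r_4$. The set
\[F=\{c,d\}\cup S_2\cup S_3\cup S_4\]
is connected. A {\em theta} is a union $\Theta$ of three internally disjoint $(a,b)$-paths in $G-F$. For example, the two rails and a path through a hub form a theta. Let $M(\Theta)$ be the vertex set of the component of $G-V(\Theta)$ that contains $F$. The rerouting in the next proof is similar to one used to construct skeletons in \cite{MWY}.

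\begin{lem}\label{lem:front}
Exactly one of the three paths of a theta $\Theta$, say $Q$, has an internal vertex in $N(M(\Theta))$. Replacing the rails of side 1 by the other two paths gives a frame with a hub containing $Q^\circ$.
\end{lem}

\begin{proof}
Let $J$ be a hub, and let $J'$ be the component of $G-(F\cup\{a,b\})$ containing it. Suppose another component $K$ has neighbors of both $a$ and $b$. Since $G-\{a,b\}$ is connected, $K$ has a neighbor in $F$. The image of $K$ in $G^*$ is connected, avoids $J$, and is adjacent to $a$, to $b$, and to one of $c,d,s_2,s_3,s_4$. So $G^*$ has an $(a,c)$-path or a $(b,d)$-path that avoids $J$ and the other two roots. A path through $J$ completes a cross, contrary to Lemma~\ref{lem:cross}.

Let $T_1,T_2,T_3$ be the paths of $\Theta$, and put $U=T_1^\circ\cup T_2^\circ\cup T_3^\circ$. By the preceding paragraph, $U\subseteq V(J')$. Hence there are a $\{c\}$--$U$ path $P_c$ and a $\{d\}$--$U$ path $P_d$ with interiors in $J'$. Their ends in $U$ belong to $N(M(\Theta))$.

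Suppose that two of the sets $T_i^\circ$ meet $N(M(\Theta))$. In $G-\{a,b\}$, contract each $T_i^\circ$ to a vertex $t_i$, the set $\{c\}\cup S_2\cup S_3$ to $c'$, and the set $\{d\}\cup S_4$ to $d'$. We claim that no vertex $v$ meets all $\{t_1,t_2,t_3\}$--$\{c',d'\}$ paths. The paths $P_d$ and $P_c$ rule out $v=c'$ and $v=d'$. We cannot have $v=t_i$, since some other $T_j^\circ$ is joined to $F$ through $M(\Theta)$. For any other $v$, the set $\{a,b,v\}$ would separate $U$ from $F$ in $G$.

By Menger's Theorem, after renumbering, $G$ has disjoint paths from $T_1^\circ$ to $\{c\}\cup S_2\cup S_3$ and from $T_2^\circ$ to $\{d\}\cup S_4$, with interiors outside $V(\Theta)\cup F$. Continue the first along $T_1$ to $a$ and, if necessary, along a rail to $c$. Continue the second in the same way to $b$ and $d$. Together with $T_3$ and an unused rail of each other side, they form a rooted $K_4$, a contradiction.

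So $Q$ is unique, both $P_c$ and $P_d$ end in $Q^\circ$, and $Q^\circ\cup P_c^\circ\cup P_d^\circ$ is the required hub.
\end{proof}

Call $Q$ the {\em front} of $\Theta$, and let $S(\Theta)=V(\Theta)\setminus V(Q)$. A theta $\Theta$ is {\em maximal} if no theta $\Theta'$ has $M(\Theta')\supsetneq M(\Theta)$. Enlarging a component in this way is the usual device for finding nonseparating paths; compare \cite{DLXY}. A set $S$ is {\em closed} if $|N(K)\setminus S|\ge 3$ for every connected set $K$ that avoids $S$ and the roots. This property does not depend on a frame.

\begin{lem}\label{lem:maximal}
Let $\Theta$ be a maximal theta with front $Q$, and put $M=M(\Theta)$ and $S=S(\Theta)$. Then:
\begin{enumerate}
\item[\rm(1)] $V(G)=M\cup S\cup V(Q)$, $N(S)\subseteq V(Q)$, and $Q$ is induced;
\item[\rm(2)] for each $v\in Q^\circ$, there is a set $D\subseteq S$ of size two such that $D\cup\{v\}$ separates $a$ from $b$ in $G-M$;
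\item[\rm(3)] at most $3|Q^\circ|+4$ edges join $S$ to $V(Q)$;
\item[\rm(4)] $S$ is closed.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X_1,X_2$ be the other two paths of $\Theta$, and let $O=G-M$. Let $v_1,\dots,v_m$ be the vertices of $N(M)\setminus\{a,b\}$, in their order on $Q$ from $a$. Any three internally disjoint $(a,b)$-paths in $O$ form a theta $\Theta'$, and $M(\Theta')=M$ by maximality. So Lemma~\ref{lem:front} gives:
\begin{itemize}
\item[$(*)$] among any three internally disjoint $(a,b)$-paths in $O$, one contains all of $v_1,\dots,v_m$.
\end{itemize}

In this proof, a {\em cut} is a set of three vertices other than $a,b$ that separates $a$ from $b$ in $O$. A cut has one vertex on each of $X_1,X_2,Q$. By $(*)$ and Menger's Theorem in $O-v_i$, every $v_i$ lies in a cut.

For cuts $C$ and $C'$, form $C\wedge C'$ by taking, on each of the three paths, the vertex of $C\cup C'$ nearest to $a$. Form $C\vee C'$ by taking those nearest to $b$. Both sets are cuts. Indeed, let $x$ be the first vertex of $C\cup C'$ on an $(a,b)$-path in $O$. If $x\notin C\wedge C'$, then following this path to $x$ and a path of $\Theta$ from $x$ to $b$ avoids one of $C,C'$, which is impossible. The argument for $C\vee C'$ is symmetric.

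Write $C\le C'$ if $C\wedge C'=C$, and let $\Lambda(C)$ be the vertex set of the component of $O-C$ containing $a$. Cuts have the following properties.
\begin{itemize}
\item[(a)] If $C\le C'$ and no $v_i$ lies strictly between them on $Q$, then $\Lambda(C')\subseteq\Lambda(C)\cup C$.
\item[(b)] If $v_1\in C$, then $\Lambda(C)=\{a\}$.
\item[(c)] If $v_m\in C$, then $V(O)=\Lambda(C)\cup C\cup\{b\}$.
\end{itemize}
To prove them, let $K$ be, respectively,
\[\Lambda(C')\setminus(\Lambda(C)\cup C),\qquad \Lambda(C)\setminus\{a\},\qquad V(O)\setminus(\Lambda(C)\cup C\cup\{b\}).\]
In each case $K$ contains none of $a,b,v_1,\dots,v_m$, and so has no neighbor in $M$. Thus its neighborhood in $G$ lies in $C\cup C'$, $C\cup\{a\}$ or $C\cup\{b\}$, respectively. These sets have at most six vertices and $M\neq\emptyset$, so 7-connectivity gives $K=\emptyset$.

Let $C_i$ be the least cut containing $v_i$. Since $v_i\in C_i\wedge C_{i+1}$, we have $C_1\le\dots\le C_m$. By (a)--(c),
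\[V(O)=\{a,b\}\cup C_1\cup\dots\cup C_m.\]
Hence $V(O)=V(\Theta)$ and $Q^\circ=\{v_1,\dots,v_m\}$. A chord of $Q$ would give an $(a,b)$-path avoiding some $C_i$, so $Q$ is induced. As $S$ has no neighbor in $M$, this proves (1) and (2).

We turn to (3). Each of the three paths in $(*)$ has exactly one vertex in each $C_i$. So the one containing $v_1,\dots,v_m$ has vertex set $V(Q)$, and it equals $Q$ because $Q$ is induced. By Menger's Theorem, for $1\le i<m$ there is therefore a set $D_i$ of two vertices that separates $a$ from $b$ in the graph obtained from $O$ by deleting the edge $v_iv_{i+1}$. It has one vertex in $X_1^\circ$ and one in $X_2^\circ$. Put $D_0=C_1\setminus\{v_1\}$ and $D_m=C_m\setminus\{v_m\}$. Then $D_{i-1}\cup\{v_i\}$ and $D_i\cup\{v_i\}$ are cuts for $1\le i\le m$.

By (b), every cut containing $v_1$ is the neighborhood of $a$ in $O$. By (c), every cut containing $v_m$ is the neighborhood of $b$ in $O$. In particular, $D_0=D_1$, and each of $a,b$ has exactly two neighbors in $S$.

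Number the vertices of $X_1$ consecutively from $a$, and let $p_i$ be the number of its vertex in $D_i$. Thus $p_0$ and $p_m$ belong to the first and last internal vertices. By the choice of $D_{i-1}$ and $D_i$, any neighbor of $v_i$ in $X_1^\circ$ has number at least $p_{i-1}$ and at most $p_i$. If two cuts $C,C'$ meet $Q$ in equal or consecutive vertices, then (a), applied to $C\wedge C'$ and $C\vee C'$, shows that they meet $X_1$ in equal or consecutive vertices. Therefore
\[|p_i-p_{i-1}|\le 1\quad(1\le i\le m),\qquad |p_{i+1}-p_{i-1}|\le 1\quad(1\le i<m).\]
It follows that $v_i$ has at most $p_i-p_{i-1}+1$ neighbors in $X_1^\circ$, and that $v_i$ and $v_{i+1}$ together send at most $p_{i+1}-p_{i-1}+2\le 3$ edges to $X_1^\circ$. The same holds for $X_2^\circ$. So two consecutive vertices of $Q^\circ$ send at most six edges to $S$, and $v_1$ sends at most two because $D_0=D_1$. Split $Q^\circ$ into consecutive pairs, leaving $v_1$ alone if $m$ is odd. This shows that at most $3m$ edges join $Q^\circ$ to $S$. Adding the four edges at $a$ and $b$ gives (3).

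For (4), suppose that a connected set $K$ avoids $S$ and the roots, and that $|N(K)\setminus S|\le 2$. Since $G$ is 7-connected, $K$ has a neighbor in $S$, so $K$ contains some $v_i$ by (1). Then $N(K)$ contains two vertices of $Q$, one on each side of $v_i$, and hence no vertex of $M$. But $M$ is connected and contains a neighbor of $v_i$. Thus $M\subseteq K$, which is impossible as $c\in M$.
\end{proof}

Replacing the rails of one side may use vertices from the front of another. The last lemma lets us avoid this.

\begin{lem}\label{lem:shrink}
If $S_1$ is closed, then some maximal theta $\Theta$ has $S(\Theta)\subseteq S_1$.
\end{lem}

\begin{proof}
Among the thetas formed by the two rails of side 1 and a third path $P$, choose $\Theta_0$ with $M_0=M(\Theta_0)$ as large as possible. Let $U$ consist of $a$, $b$ and the vertices of $P^\circ\cap N(M_0)$, ordered along $P$. By the choice of $\Theta_0$, every $(a,b)$-path in $G-(M_0\cup S_1)$ contains all of $U$.

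Suppose that $G-(M_0\cup S_1\cup U)$ has a component $K$. It contains no root and has no neighbor in $M_0$. It cannot have neighbors at two nonconsecutive members of $U$, since we could then reroute $P$ through $K$ and miss a vertex of $U$. So $|N(K)\setminus S_1|\le 2$, although $S_1$ is closed. Hence $V(G)=M_0\cup S_1\cup U$.

Choose a maximal theta $\Theta$ with $M(\Theta)\supseteq M_0$. The set $S(\Theta)$ avoids $M_0\cup N(M_0)\cup\{a,b\}$, and so lies in $S_1$.
\end{proof}

We can now finish the proof.\medskip

\noindent{\bf Proof of Theorem~\ref{thm:main}.} Start with a frame from Lemma~\ref{lem:frame}. For each long side in turn, choose a maximal theta and replace the rails by its two paths other than the front. By Lemmas~\ref{lem:front} and \ref{lem:maximal}(4), we obtain a frame in which $S_i$ is closed for every long side $i$. Go through the long sides a second time, now choosing the maximal thetas by Lemma~\ref{lem:shrink}. We work with the resulting frame and its graph $G^*$.

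For a long side $i$, let $\Theta_i$ be the theta used in the second round, let $Q_i$ be its front, and let $M_i=M(\Theta_i)$. The conclusions of Lemma~\ref{lem:maximal} hold for $S_i,Q_i,M_i$. No set $S_j$ gains a vertex during the second round. Hence $S_j\subseteq M_i$ for all $j\ne i$, and $\Theta_i$ is still a theta with front $Q_i$ for the final frame.

Put $G_0=G-(S_1\cup S_2\cup S_3\cup S_4)$, and let $L$ be the set of vertices of $G_0$ other than the roots. Then $Q_i^\circ\subseteq L$ for every long side $i$.

\medskip
\noindent{\bf Claim 3.} {\sl The set $L$ is a hub.}
\medskip

\noindent{\em Proof of Claim 3.} Two disjoint hubs would give a cross in $G^*$, so all hubs lie in one component of $G[L]$. By Lemma~\ref{lem:front}, this component contains every $Q_i^\circ$. Since $N(S_i)\subseteq V(Q_i)$, any other component would have only roots as neighbors, contrary to 7-connectivity.

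\medskip
\noindent{\bf Claim 4.} {\sl The graph $G^*$ is planar.}
\medskip

\noindent{\em Proof of Claim 4.} Otherwise, by Theorem~\ref{thm:2paths} and Lemma~\ref{lem:cross}, $G^*$ has a connected set $K$ with no root and with $|N(K)|\le 3$, where neighborhoods are taken in $G^*$. By Claim 3, $L\not\subseteq K$.

Suppose that $s_i\in K$. As $G-\{r_i,r_{i+1}\}$ is connected, $s_i$ has a neighbor in $Q_i^\circ$. Thus $L\cup\{s_i\}$ is connected, and $N(K)$ contains some $v\in L$. Then $N(K)=\{r_i,r_{i+1},v\}$, and deleting these three vertices disconnects $G$, a contradiction.

So $K\subsetneq L$, and again $N(K)$ contains some $v\in L$. By 7-connectivity it contains some $s_i$, and since $S_i$ is closed it also contains some $s_j$ with $j\neq i$. Thus $N(K)=\{v,s_i,s_j\}$. Choose an end $r$ of side $i$ and an end $r'$ of side $j$ that are opposite in the cyclic order of the roots. There is an $(r,r')$-path with interior in $K\cup\{s_i,s_j\}$. Join the other two roots by a path with interior in $L$. This path avoids $K$, since $v$ is the only neighbor of $K$ in $G_0$. We have found a cross, contrary to Lemma~\ref{lem:cross}.
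\medskip

Let $G^+$ be obtained from $G^*$ by joining each $s_i$ to all vertices of $Q_i^\circ$ not already adjacent to it. The neighborhood of $s_i$ in $G^+$ is then exactly $V(Q_i)$. Let $\Omega$ be the cycle $r_1s_1r_2s_2r_3s_3r_4s_4r_1$, where $s_i$ is omitted if side $i$ is not long.

\medskip
\noindent{\bf Claim 5.} {\sl The graph $G^+$ has a plane embedding in which $\Omega$ bounds a face.}
\medskip

\noindent{\em Proof of Claim 5.} In a plane graph, an induced cycle whose deletion leaves a connected graph bounds a face. Embed $G^*$ in the plane and treat the long sides one at a time. For side $i$, first delete the edges from $s_i$ to $Q_i^\circ$. By Lemma~\ref{lem:maximal}(1), $Q_i$ and $s_i$ now form an induced cycle, and the remaining vertices form the image of the connected set $M_i$. So this cycle bounds a face, in which we draw all edges from $s_i$ to $Q_i^\circ$. In the end we have an embedding of $G^+$.

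Neither $r_1r_3$ nor $r_2r_4$ is an edge, since such an edge and a path through $L$ would form a cross. Hence $\Omega$ is induced. By Claim 3, $G^+-V(\Omega)=G[L]$ is connected, so $\Omega$ bounds a face.

\medskip
\noindent{\bf Claim 6.} {\sl The sets $Q_i^\circ$ are pairwise disjoint.}
\medskip

\noindent{\em Proof of Claim 6.} Suppose that $v\in Q_i^\circ\cap Q_j^\circ$ with $i\ne j$. Draw $G^+$ in a closed disc bounded by $\Omega$. The path $s_ivs_j$ divides the disc in two. This partitions $V(G)\setminus(S_i\cup S_j\cup\{v\})$ into two parts with no edge between them. For $h\in\{i,j\}$, the roots $r_h$ and $r_{h+1}$ lie in different parts, and each component of $Q_h-v$ lies in the same part as its root.

By Lemma~\ref{lem:maximal}(2), choose $D_h\subseteq S_h$ of size two such that $D_h\cup\{v\}$ separates $r_h$ from $r_{h+1}$ in $G-M_h$. Add a vertex of $S_h\setminus D_h$ to the part containing $r_h$ if it lies in the component of $G-(M_h\cup D_h\cup\{v\})$ containing $r_h$, and to the other part otherwise. The vertices of $Q_h-v$ already obey this rule, and $N(S_h)\subseteq V(Q_h)$. So there is still no edge between the parts. Thus deleting the five vertices of $D_i\cup D_j\cup\{v\}$ disconnects $G$, a contradiction.
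\medskip

Let $n=|V(G_0)|$, let $t\le 4$ be the number of long sides, and let $q$ be the sum of $|Q_i^\circ|$ over the long sides. The graph $G^+$ has $n+t$ vertices and $|E(G_0)|+q+2t$ edges, and by Claim 5 it has a face bounded by a cycle of length $4+t$. Euler's formula gives
\[|E(G_0)|+q+2t\le 3(n+t)-3-(4+t),\]
that is, $|E(G_0)|\le 3n-q-7$. On the other hand, every vertex has degree at least 7 in $G$, so Lemma~\ref{lem:maximal}(1) and (3) give
\[2|E(G_0)|\ge 7n-(3q+4t)\ge 7n-3q-16.\]
Together these inequalities yield $n\le q+2$. But $n=|L|+4\ge q+4$ by Claim 6. This contradiction proves the theorem.\qed

\end{document}
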